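# Guarded bisimulation by spans: a correction and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abramsky and Marsden characterise guarded bisimilarity by spans of open pathwise embeddings between cofree coalgebras. We give a short, self-contained proof for atom, loose and clique guards, after correcting the definition of path embedding. A correction is necessary: as printed, the theorem fails for a three-vertex path and a single edge. We also reprove their comonad, simulation and coalgebra theorems.

## 1. Introduction

### Known results

For atom, loose and clique guards, Abramsky and Marsden [1] construct a comonad $G$ on relational structures. They show that its coKleisli maps are simulation strategies and that its coalgebras are guarded decompositions. Write $FA$ for the cofree coalgebra on $A$, and $\sim$ for guarded bisimilarity. Their main theorem (V.1, and V.2 for bounded width) states:

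> $A\sim B$ if and only if there is a span $FA\leftarrow R\to FB$ of open pathwise embeddings.

These terms, adapted from [2, 5], depend on a class of test morphisms, which we call *probes*. A coalgebra morphism $f:C\to D$ is:

- a *pathwise embedding* if $fe$ is a probe for every probe $e$ into $C$;
- *open* if, for all probes $e:P\to C$ and $m:Q\to D$ and every coalgebra embedding $i:P\to Q$ with $fe=mi$, there is a probe $d:Q\to C$ with $di=e$ and $fd=m$.

In [1] the probes are the embeddings whose domain is a path. We call these *printed probes*.

Abramsky and Reggio [3] later proved that, in an arboreal category with binary products, such spans correspond to an abstract back-and-forth game. Jakl and Reggio [4] amended the axioms. That theorem does not itself identify the abstract game with the guarded game, which is the issue here. I know of no proof for the guarded comonads other than the one in [1].

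### What is new

**The printed statement is false, so I do not prove it verbatim.** Section 6 shows that "only if" fails for all three kinds of guard, and that "if" fails for clique guards.

Only the probes need to change. Call a homomorphism a *local embedding* if it restricts to an embedding on every guarded set. A *local probe* is a coalgebra morphism that is a local embedding and whose domain is a path. For clique guards the path may also carry leaves, which hold the witnesses of its cliques. Section 4 gives the definitions.

Say that $f$ *lifts against all embeddings* if a diagonal morphism $d$ exists as above for arbitrary coalgebras $P,Q$ and arbitrary morphisms $e,m$.

**Theorem 1.** *Fix atom, loose or clique guards, or atom or loose guards of width $k$. For all structures $A$ and $B$, the following are equivalent.*

*(a) $A\sim B$.*

*(b) There is a span $FA\leftarrow R\to FB$ of local embeddings that lift against all embeddings.*

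*(c) There is a span $FA\leftarrow R\to FB$ of open pathwise embeddings with respect to local probes.*

*Moreover, the legs in (b) are open with respect to printed probes. For atom and loose guards, (c) with printed probes also implies (a).*

The comonad, the game and the category of coalgebras are those of [1]. The proof in [1] ends by asserting that its legs are "open, and guarded set embedding". The existence of such a span follows from (b). For each kind of guard, each implication of the printed Theorem V.1 is either proved or refuted below.

### Why the proof is simpler

1. In [1] the apex $R$ is a second quotient construction with a hand-made coalgebra map. Its coalgebra laws and the openness of its legs are asserted without proof. Here $R$ is a subcoalgebra of $F(A\times B)$. It inherits its coalgebra structure and both legs, and one induction solves every lifting problem.
2. The two inductions on cliques in [1] (Lemmas III.1(2) and IV.3), each with a case analysis on meets, are replaced by the short Lemma 4.
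3. Describing $GA$ by gluing makes the simulation theorem and the well-definedness of coextension immediate.

We assume only the standard facts about comonads and cofree coalgebras.

Several ideas are borrowed. The gluing is a form of guarded unravelling [6], and local embeddings appear in guarded covers [7]. Lemma 4 is the usual argument for the Helly property of subtrees (cf. [8]). Using a product to build the apex follows [3]. Lifting against all embeddings echoes the trivial fibrations of [9].

## 2. Guarded sets and bisimulations

Structures are relational, with positive arities, and may be empty or infinite. A *tuple* of $A$ means a member of one of its relations. We write $A[X]$ for the substructure induced on $X$. An *embedding* is an injective homomorphism that reflects relations. A homomorphism *embeds* $X$ if its restriction to $A[X]$ is an embedding. If $gf$ embeds $X$, so does $f$.

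A *clique* is a finite set in which any two distinct elements occur in a common tuple. Fix one of the following meanings of "$X$ is guarded".

- **Atom:** $X\subseteq W$, where $W$ is a singleton or the set of entries of a tuple.
- **Loose:** $X\subseteq W$, where $W$ is a clique of $A[W]$.
- **Clique:** $X$ is a clique.

For width $k$, in the first two cases, also require $|W|\le k$. The empty set is always guarded. Guarded sets are cliques, and they are closed under subsets and homomorphic images. In particular, local embeddings compose.

**Lemma 2 (witnesses).** *Each guarded $X\subseteq A$ has finitely many witnesses $W\subseteq A$, each guarded in $A[W]$, with the following property. If homomorphisms $f:A[X]\to D$ and $f_W:A[W]\to D$ agree on $X\cap W$ for every witness $W$, then $f(X)$ is guarded in $D$. For atom and loose guards there is a single witness, and it contains $X$.*

*Proof.* For atom and loose guards, take the set $W$ of the definition, or $W=\varnothing$ if $X=\varnothing$. For clique guards take, for each pair of distinct elements of $X$, the entries of a tuple containing that pair. ∎

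A *bisimulation* is a nonempty set $Z$ of isomorphisms from guarded sets of $A$ to guarded sets of $B$ that satisfies the following condition and its mirror image, *back*.

> *Forth.* For every $\varphi\in Z$ and guarded $X\subseteq A$, some $\psi\in Z$ has domain $X$ and agrees with $\varphi$ on $X\cap\operatorname{dom}\varphi$.

These are the rules for Duplicator's replies in the game of [1], which starts from the empty map. By forth, $Z$ is closed under restriction, so it contains the empty map and Duplicator wins by staying in $Z$. Conversely, the maps that occur under a winning strategy form a bisimulation. Thus $A\sim B$ exactly when a bisimulation exists.

In the *simulation game*, Spoiler moves only in $A$, and replies need only be homomorphisms onto guarded sets. We identify a reply with its map.

## 3. The comonad

A *play* is a finite sequence $p$ of guarded sets. Write $\lambda p$ for its last set, with $\lambda p=\varnothing$ for the empty play. Homomorphisms act on plays set by set.

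To form $GA$, take a copy of $A[\lambda p]$ for each play $p$, and glue the copy at $pU$ to the copy at $p$ along $\lambda p\cap U$. The tuples of $GA$ are those of the copies. Write $\iota_p(a)=[p,a]$ for the copy of $a$ at $p$, and $S_p$ for the image of $\iota_p$. Put $\varepsilon[p,a]=a$.

Plays form a tree. So $[p,a]=[q,a]$ exactly when $a\in\lambda s$ for every $s$ on the route from $p$ to $q$. This is the definition in [1]. The plays representing $[p,a]$ have a shortest member, which is a prefix of all the others. It is the one in which $a$ is *new*: $a$ lies in the last set but not in the preceding set, if there is one.

By construction:

> (∗) Homomorphisms $h:GA\to B$ are the same as families of homomorphisms $h_p=h\iota_p:A[\lambda p]\to B$ in which $h_p$ and $h_{pU}$ always agree on $\lambda p\cap U$.

In particular, $\varepsilon$ is a homomorphism. It embeds $S_p$, with inverse $\iota_p$. Each $S_p$ is guarded, by Lemma 2 with $f=\iota_p$ and $f_W=\iota_{pW}$. Hence, if $p_1,\dots,p_n$ are the nonempty prefixes of $p$, then $\hat p=S_{p_1}\cdots S_{p_n}$ is a play of $GA$.

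**Theorem 3** ([1, Theorems III.1–III.4]). *$G$ is a comonad with counit $\varepsilon$ and coextension*
$$h^*[p,a]=[\,h(\hat p),\,h[p,a]\,].$$
*Homomorphisms $GA\to B$ correspond bijectively to Duplicator's winning strategies in the simulation game.*

*Proof.* The maps $\iota_{h(\hat p)}h_p$ form a family as in (∗), so $h^*$ is a well-defined homomorphism. It maps $S_p$ onto $S_{h(\hat p)}$, so $h^*(\hat p)=\widehat{h(\hat p)}$. Substituting this in the definition gives $(gh^*)^*=g^*h^*$. Also $\varepsilon h^*=h$ by definition, and $\varepsilon^*=\mathrm{id}$ because $\varepsilon(\hat p)=p$.

A winning strategy is a family as in (∗) whose images are guarded. This last condition is automatic, since the image of $h_p$ is $h(S_p)$. ∎

It follows that $Gf[p,a]=[f(p),f(a)]$ and $\delta[p,a]=[\hat p,[p,a]]$.

## 4. Coalgebras

A function $\alpha:C\to GC$ with $\varepsilon\alpha=\mathrm{id}$ can be written uniquely as
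$$\alpha(x)=[\tau(x),x],\qquad x\text{ new in }\tau(x).$$
Call $\lambda\tau(x)$ the *bag* of $x$. A *latest* member of a finite set is one whose $\tau(x)$ has maximal length. A play $p$ is a *branch* if $\alpha(u)=[q,u]$ for every prefix $q$ of $p$ and every $u\in\lambda q$.

The map $\tau$ is a *guarded decomposition* if:

- **(D1)** every $\tau(x)$ is a branch;
- **(D2)** any two entries of a tuple lie in a common bag.

In the terms of [1], newness is "reflexive and minimal", (D1) is "vertex connected", and (D2) is "edge covering".

**Lemma 4.** *Let $K\subseteq C$ be finite, with a latest member $x$. Suppose that for each $y\in K$ some play $p$ satisfies $\alpha(x)=[p,x]$ and $\alpha(y)=[p,y]$. Then $K$ lies in the bag of $x$.*

*Proof.* Both $\tau(y)$ and $\tau(x)$ are prefixes of $p$, and $\tau(y)$ is no longer than $\tau(x)$. So $\tau(x)$ is on the route from $\tau(y)$ to $p$, and $y\in\lambda\tau(x)$. ∎

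**Theorem 5** ([1, Theorem IV.1]). *The map $\alpha$ is a coalgebra if and only if $\tau$ is a guarded decomposition. In that case every nonempty clique lies in the bag of each of its latest members.*

*Proof.* Suppose $\alpha$ is a homomorphism. Then Lemma 4 applies to the entries of any tuple and gives (D2). With $p=\tau(x)$, coassociativity at $x$ reads
$$[\hat p,\alpha(x)]=[\alpha(p),\alpha(x)].$$
The element $\alpha(x)$ is new in both plays, because $\varepsilon$ maps both to $p$. So the equation says that $\hat p=\alpha(p)$, that is, that $p$ is a branch. Thus, for a homomorphism, coassociativity is equivalent to (D1).

Conversely, (D1) and (D2) give the hypothesis of Lemma 4 for every nonempty clique. This proves the last assertion. In particular, each tuple lies in a bag $\lambda\tau(x)$, where $\alpha$ agrees with $\iota_{\tau(x)}$. So $\alpha$ is a homomorphism, and hence a coalgebra. ∎

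We will use repeatedly that every tuple and every nonempty guarded set of a coalgebra lies in a bag.

**Subcoalgebras.** Let $P$ be an induced substructure of a coalgebra, such that every set occurring in $\tau(x)$, for $x\in P$, is a guarded subset of $P$. Then $P$ is a subcoalgebra: (D1) is inherited, and each tuple lies in the bag of one of its own entries. Every coalgebra embedding is, up to isomorphism, such an inclusion, since injective maps preserve newness. A morphism with values in $P$ is a morphism into $P$, since whether $[p,x]=[q,x]$ depends only on $x$ and the two sequences.

**Cofree coalgebras.** Morphisms $m:Q\to FA=(GA,\delta)$ correspond bijectively to homomorphisms $g:Q\to A$. The correspondence is $g=\varepsilon m$ and $m=g^\sharp$, where
$$g^\sharp(x)=[g(\tau(x)),g(x)].$$
If $a$ is new in $p$, then $\tau[p,a]=\hat p$ in $FA$, so the bag of $[p,a]$ is $S_p$. Hence $\varepsilon$ is a local embedding.

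**Paths.** As in [1], a *path* is a coalgebra whose plays $\tau(x)$ form a finite covering chain. Its *spine* is the longest of them. Everything below holds whether "covering" is read among all plays or only among the $\tau(x)$. The empty coalgebra counts as a path, with empty spine. Otherwise $R=\varnothing$ would relate any two structures.

A *caterpillar* is a finite coalgebra with a branch, called a *spine*, such that each $\tau(x)$ consists of a prefix of the spine followed by one set. The domains of local probes are paths for atom and loose guards, and caterpillars for clique guards.

## 5. Proof of Theorem 1

### (a) ⇒ (b)

**The span.** Let $Z$ be a bisimulation. Identify each $\varphi\in Z$ with its graph in $A\times B$. The map $j_\varphi(a)=(a,\varphi(a))$ is an isomorphism of $A[\operatorname{dom}\varphi]$ onto this graph.

For each witness $W$ of $\operatorname{dom}\varphi$, forth gives $\psi_W\in Z$ with domain $W$ that agrees with $\varphi$ on the overlap. Lemma 2, applied to $j_\varphi$ and the $j_{\psi_W}$, shows that $\varphi$ is guarded in $A\times B$. So sequences of members of $Z$ are plays, and we can form the induced substructure
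$$R=\bigcup\{S_p : \text{all sets of }p\text{ belong to }Z\}\ \subseteq\ F(A\times B).$$
If such a play $p$ ends in $\varphi$, then Lemma 2, applied to $\iota_pj_\varphi$ and the $\iota_{p\psi_W}j_{\psi_W}$, shows that $S_p$ is guarded in $R$. So $R$ is a subcoalgebra.

The legs are $l=(\pi_A\varepsilon)^\sharp$ and $r=(\pi_B\varepsilon)^\sharp$. Every guarded set of $R$ lies in one of the sets $S_p$ above, so $\varepsilon$ maps it isomorphically onto a member of $Z$. Both projections embed that member. Hence $l$ and $r$ are local embeddings.

**Lifting.** By symmetry it suffices to treat $l$. Let $P\subseteq Q$ be a subcoalgebra, and let $e:P\to R$ and $m:Q\to FA$ satisfy $le=m|_P$. Put $g=\varepsilon m$, so that $\varepsilon e=(g|_P,h)$ for some $h:P\to B$. We extend $h$ to $Q$ so that
$$(g,h)(U)\in Z\quad\text{for every bag }U.\tag{1}$$
This already holds for the bags of $P$, since $e$ maps them to guarded sets of $R$.

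Treat the plays $q=\tau(x)$ with $x\notin P$ in order of length. Let $U=\lambda q$ and $N=\{y:\tau(y)=q\}$. The set $N$ misses $P$, since otherwise $U$ would be a bag of $P$ containing $x$. By (D1), the members of $U\setminus N$ have shorter plays. They form a clique, which is empty or lies in a bag already treated. Therefore
$$\varphi=(g,h)(U\setminus N)\in Z.$$
By forth, $\varphi$ extends to some $\psi\in Z$ with domain $g(U)$. Put $h=\psi g$ on $N$. Then $(g,h)(U)=\psi$, as required.

By (1), on each bag $h$ is $g$ followed by a partial isomorphism. Every tuple lies in a bag, so $h$ is a homomorphism. Also by (1), $(g,h)$ maps every guarded set to a member of $Z$. So $d=(g,h)^\sharp$ takes values in $R$. Finally, $d|_P=e$ and $ld=m$, because morphisms into a cofree coalgebra are determined by their composites with $\varepsilon$.

### (b) ⇒ (c)

Local embeddings compose, so the legs preserve local probes. If $m=ld$ is a local embedding, so is $d$. If $m$ is an embedding, so is $d$. The same holds for $r$. Hence the legs are open for both classes of probes.

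### (c) ⇒ (a)

Let $l,r$ be the legs. Take a probe $e:P\to R$ and a spine $p$ of $P$, and put $U=\lambda p$. Since $le$ and $re$ are probes, $g=\varepsilon le$ and $h=\varepsilon re$ are local embeddings. So
$$\varphi_{e,p}=\{(g(u),h(u)):u\in U\}$$
is an isomorphism between guarded sets. Let $Z$ consist of all restrictions of these maps. The empty probe shows that $Z$ is nonempty. By symmetry, it suffices to prove forth for $\varphi_{e,p}$ and a guarded set $X\subseteq A$.

To *attach* a guarded set $W\subseteq A$ at $p$, do the following.

1. Add a fresh element $w'$ for each $w\in W\setminus g(U)$, and put $g(w')=w$.
2. Let $U'$ consist of the fresh elements together with $U\cap g^{-1}(W)$. Put $\tau(w')=pU'$.
3. Add the tuples on $U'$ that make $g:U'\to A[W]$ an isomorphism.

No tuple of old elements is added, because $g$ embeds $U$. Now extend $P$ to $Q$ as follows.

- *Atom or loose guards.* Let $W\supseteq X$ be the witness of $X$. If $W\subseteq g(U)$, then $\varphi_{e,p}|_X$ already proves forth. Otherwise attach $W$ at $p$, obtaining $U'$.
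- *Clique guards.* Attach $X$ at $p$, obtaining $U'$. Then attach each witness of $X$ at $pU'$ in the same way.

The copies of witnesses are guarded in $Q$, and so is $U'$, by Lemma 2. Condition (D1) holds because each attached set takes all its old elements from the preceding set. Condition (D2) holds because each added tuple lies in the bag of a fresh element. So $Q$ is a path, or respectively a caterpillar, with spine $pU'$ and subcoalgebra $P$.

The extended homomorphism $g$ embeds every bag of $Q$, hence every guarded set. So $m=g^\sharp$ is a probe extending $le$. Openness gives a probe $d:Q\to R$ with $d|_P=e$ and $ld=m$.

The map $\varphi_{d,pU'}$ has domain $g(U')\supseteq X$. It agrees with $\varphi_{e,p}$ on their common domain, because $g(U)\cap g(U')=g(U\cap U')$ and $d$ extends $e$. Its restriction to $X$ proves forth.

### Printed probes, for atom and loose guards

The same argument applies once we check that $m$ is an embedding whenever $le$ is.

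A fresh element $w'$ goes to $[g(p)W,w]$, with $w$ new in that play. Every element of $m(P)$ is represented by a shorter play. So $m$ is injective. By Theorem 5, a tuple of $FA$ inside $m(Q)$ lies either in $m(P)$ or in the bag $S_{g(p)W}=m(U')$ of some $m(w')$. Since $m$ embeds both $P$ and $U'$, it reflects that tuple. ∎

## 6. Why the printed probes must change

### Bisimilar structures with no printed span

Let $A$ be the undirected graph with edges $\{a,b\}$ and $\{b,c\}$. Let $B$ be a single undirected edge $E$. For every kind of guard, and also for every width $k\ge2$, the guarded sets are the subsets of edges. The bijections between guarded sets form a bisimulation, so $A\sim B$.

Make $A$ into a path $Q$ by setting
$$\tau(a)=\tau(b)=\{a,b\},\qquad \tau(c)=\{a,b\}\{b,c\}.$$
Its coalgebra map embeds $Q$ in $FA$. Suppose a printed span exists. Openness, applied to $\varnothing\subseteq Q$, embeds $Q$ in $R$. The other leg then gives an embedding $g^\sharp:Q\to FB$. But every homomorphism $g:A\to B$ has $g(a)=g(c)$, so
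$$g^\sharp(c)=[EE,g(c)]=[E,g(a)]=g^\sharp(a),$$
a contradiction.

The game lets Duplicator's consecutive sets overlap more than Spoiler's do, and printed probes forbid this. The proof in [1] overlooks the difference when it treats local embeddings as pathwise embeddings.

### A printed span between structures that are not clique-bisimilar

Let $T_n$ have elements $v_i,w_i$ for $i\in\mathbb Z/n$, and one ternary relation consisting of the triples $(v_i,v_{i+1},w_i)$. Put $A=T_3\sqcup T_3$ and $B=T_6$, and use clique guards.

The cliques are the subsets of triples and, in $A$, the two *triangles* $\{v_0,v_1,v_2\}$. A triangle carries no tuple, whereas every three-element clique of $B$ carries one. So $A\not\sim B$.

Let $M\subseteq FA$ be the union of the $S_p$ over all plays $p$ containing no triangle.

**Claim 1.** *Every morphism $g^\sharp$ from a path to $FA$ takes values in $M$.*

Otherwise some set on the spine contains elements $x_0,x_1,x_2$ mapping to a triangle $v_0,v_1,v_2$. This set is a clique of the path. So $x_i$ and $x_{i+1}$ lie in a tuple, which lies in a bag $U_i$. The clique $g(U_i)$ contains $w_i$, so $x_{i+2}\notin U_i$. However, $x_{i+2}$ belongs to the other two bags. For the middle one of the three bags along the spine, this contradicts (D1), which makes the occurrences of each element consecutive.

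**Claim 2.** *There is a coalgebra embedding $n:FB\to FA$ with image $M$.*

For triples $s$ of $B$ and $t$ of $A$, choose a bijection $\theta_{s,t}$ from the six triples of $B$ to the six triples of $A$ that sends $s$, its cyclic predecessor and its cyclic successor to $t$, its predecessor and its successor. The three triples disjoint from $s$ then go to the three disjoint from $t$. So, for every $s'$, the coordinatewise maps $s\to t$ and $s'\to\theta_{s,t}(s')$ combine into a bijection
$$s\cup s'\to t\cup\theta_{s,t}(s').$$

Give each nonempty subset of a triple a *home*. This is the unique triple containing it, except that the home of $\{v_i\}$ is the triple in which $v_i$ comes first.

Translate plays of $B$ move by move, starting from a fixed pair $(s,t)$. Transport a move with home $s'$ coordinatewise into $\theta_{s,t}(s')$, and continue from the pair $(s',\theta_{s,t}(s'))$. An empty move stays empty and leaves the pair unchanged.

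At each step this is a bijection between the moves in $B$ and the non-triangle moves in $A$. Corresponding sets are isomorphic, and the overlaps of consecutive sets match exactly. By (∗), the isomorphisms define a homomorphism $h:GB\to A$, and $n=h^*$ is a bijection onto $M$. It reflects tuples, because each tuple inside $M$ lies in a bag $S_p$ with $p$ triangle-free. This proves Claim 2.

By the two claims, every morphism from a path to $FA$ factors uniquely through the embedding $n$. Hence
$$FA\xleftarrow{\ n\ }FB\xrightarrow{\ \mathrm{id}\ }FB$$
is a span of open pathwise embeddings for printed probes. It remains one if the probes are all local embeddings of paths. For clique guards, therefore, paths without leaves do not suffice.
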